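\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Hankel operators acting on Paley--Wiener spaces]{Hankel operators acting on Paley--Wiener spaces of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $\Omega\subset\R^n$ is an open convex set without lines, a kernel $\widehat\varphi(x+y)$ induces a Hankel operator on the Paley--Wiener space of $\Omega$. For $1\le p\le 2$ this operator is known to lie in the Schatten class $S^p$ exactly when $\varphi$ lies in a Besov space adapted to $\Omega$. We settle the question of whether this version of Peller's theorem holds for all $\Omega$ and all $1\le p<\infty$. It does if $n=2$, and it does not if $n\ge3$. In the latter case it holds for every $\Omega$ when $p<\frac{3n-4}{n-2}$, it holds for the light cone if and only if $p<\frac{4n-4}{n-2}$, and it fails for most convex bodies when $p\ge\frac{4n-4}{n-2}$. The proofs rest on a sharp $L^q$ estimate for the analogue of the Hilbert matrix on a convex set.
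\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

Throughout, $\Omega$ is a nonempty open convex subset of $\R^n$, $n\ge2$, which contains no line. We write $|E|$ for Lebesgue measure and $S^p$ for the Schatten classes. We refer to \cite{Pe} for the classical theory of Hankel operators.

If $\widehat\varphi$ is a distribution on $2\Omega$, the Hankel operator with symbol $\varphi$ is
$$H_\varphi f(x)=\int_\Omega\widehat\varphi(x+y)f(y)\,dy,\qquad x\in\Omega,\quad f\in C_c^\infty(\Omega).$$
We regard it as an operator on $L^2(\Omega)$, which the Fourier transform identifies with the Paley--Wiener space of $\Omega$.

The \emph{Macbeath region} of $x\in\Omega$ and its volume are
$$M(x)=\Omega\cap(2x-\Omega),\qquad \omega(x)=|M(x)|.$$
Bampouras and Perfekt \cite{BP1} defined Besov spaces by means of \emph{admissible covers} of $\Omega$ by open parallelepipeds $A_j\subset\Omega$, and they proved in \cite{BP2} that such covers always exist. We fix one. Our proofs use only the following properties.
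\begin{itemize}
\item Each $A_j$ meets a bounded number of the $A_k$.
\item On $A_j$ the function $\omega$ is comparable to $|A_j|$, uniformly in $j$.
\item There are $\chi_j\in C_c^\infty(2A_j)$, with $\sum_j\chi_j=1$ on $2\Omega$, whose inverse Fourier transforms are uniformly bounded in $L^1(\R^n)$.
\end{itemize}
The norm of the \emph{Besov space} $B^p=B^{1/p}_{p,p}(2\Omega)$ is given by
$$\|\varphi\|_{B^p}^p=\sum_j|A_j|\,\|\varphi_j\|_{L^p(\R^n)}^p,\qquad \widehat{\varphi_j}=\chi_j\widehat\varphi .$$
We say that $\Omega$ has \emph{property} $(P_p)$ if
$$\|H_\varphi\|_{S^p}\asymp\|\varphi\|_{B^p}\quad\text{for all $\varphi$}.$$

Peller's theorem \cite{Pe} says that the half-line has this property. The interval was treated by Rochberg \cite{Ro} and Peller \cite{Pe2}, and the cube by Peng \cite{Pg2}. Peng \cite{Pg1} also considered the disc, for $1\le p\le2$. For other sets the following results are known.

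\begin{other}[\cite{BP1,BP2}]\label{A}
Let $1\le p<\infty$.
\begin{itemize}
\item[(i)] For every $\Omega$ we have $\|\varphi\|_{B^p}\lesssim\|H_\varphi\|_{S^p}$.
\item[(ii)] Every $\Omega$ has property $(P_p)$ if $p\le2$.
\end{itemize}
\end{other}

\begin{other}[\cite{BP1}]\label{B}
Orthants and simple polytopes have property $(P_p)$ for $1\le p<\infty$. Bounded convex $C^2$ domains with positive curvature have it for $1\le p<\frac{2n}{n-1}$.
\end{other}

These results leave open the question of whether every $\Omega$ has property $(P_p)$ for all $1\le p<\infty$; see also the discussion in \cite{BP2}. Our first theorem answers it. For $n\ge3$ we write the light cone as
$$\Lambda_n=\{(u,v,w)\in\R\times\R\times\R^{n-2}:\ u>0,\ uv>|w|^2\}.$$

\begin{theorem}\label{main}
Let $1\le p<\infty$.
\begin{itemize}
\item[(i)] If $n=2$, every $\Omega$ has property $(P_p)$.
\item[(ii)] If $n\ge3$ and $p<\frac{3n-4}{n-2}$, every $\Omega$ has property $(P_p)$.
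\item[(iii)] If $n\ge3$, the cone $\Lambda_n$ has property $(P_p)$ if and only if $p<\frac{4n-4}{n-2}$.
\end{itemize}
\end{theorem}

For $n\ge3$ the critical exponent for the class of all convex sets thus lies between $\frac{3n-4}{n-2}$ and $\frac{4n-4}{n-2}$. We have not determined its exact value.

Next we remove the restriction on $p$ in Theorem~\ref{B}, and we show that the failure in (iii) is typical.

\begin{theorem}\label{bodies}
\begin{itemize}
\item[(i)] A bounded convex $C^2$ domain with positive curvature has property $(P_p)$ for all $1\le p<\infty$.
\item[(ii)] Let $n\ge3$. The convex bodies whose interior has property $(P_p)$ for some $p\ge\frac{4n-4}{n-2}$ form a meagre set in the Hausdorff metric. In particular, there is a bounded strictly convex $C^1$ domain for which $(P_p)$ fails for all such $p$.
\end{itemize}
\end{theorem}

Our starting point is the work of Girela and Merch\'an \cite{GM} on the Hankel matrices $\h_\mu=(\mu_{j+k})$ formed by the moments of a positive measure $\mu$ on $[0,1)$. They apply $\h_\mu$ to functions with nonnegative coefficients. No cancellation occurs, so the norm of the image can be estimated from its coefficients. This produces a Carleson condition, which is also sufficient. For instance, $\h_\mu$ is bounded on $H^p$, $1<p<\infty$, if and only if its entries are dominated by a multiple of those of the Hilbert matrix.

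We follow the same plan. Testing $(P_p)$ on nonnegative kernels and nonnegative functions produces a Carleson-type condition on the Macbeath regions. This condition is governed by the \emph{Hilbert operator} of $\Omega$,
$$\h_\Omega f(x)=\int_\Omega\frac{f(y)}{\omega\left(\frac{x+y}2\right)}\,dy .$$

\begin{theorem}\label{reduction}
Let $2\le q<\infty$.
\begin{itemize}
\item[(i)] If $\h_\Omega$ is bounded on $L^q(\Omega)$, then $\Omega$ has property $(P_p)$ for $1\le p\le q+1$.
\item[(ii)] If $\Omega$ has property $(P_{2q})$, then $\h_\Omega$ is bounded on $L^q(\Omega)$.
\end{itemize}
Consequently, $\Omega$ has property $(P_p)$ for all $1\le p<\infty$ if and only if $\h_\Omega$ is bounded on $L^q(\Omega)$ for all $1<q<\infty$.
\end{theorem}

The main work goes into the following estimate.

\begin{theorem}\label{hilbert}
The operator $\h_\Omega$ is bounded on $L^q(\Omega)$, with a bound depending only on $n$ and $q$, whenever
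\begin{equation}\label{range}
\frac{2n-2}{n}<q<\frac{2n-2}{n-2}.
\end{equation}
For $n=2$ this means $1<q<\infty$. If $n\ge3$ and $\Omega=\Lambda_n$, the operator is bounded for no other $q\in(1,\infty)$.
\end{theorem}

The case $q=2$ is discussed in \cite{BP2} and \cite[Section 3]{Ba}, and we claim no novelty for it. For the light cone, the range \eqref{range} goes back to the work of B\'ekoll\'e and Bonami \cite{BB} on Bergman projections. The new point is that no convex set behaves worse than the light cone.

Section~\ref{sec2} contains the proof of Theorem~\ref{hilbert}, and Section~\ref{sec3} those of the other three theorems. The notation $X\lesssim Y$ means that $X\le CY$ for a constant $C$, and $X\asymp Y$ means that $X\lesssim Y\lesssim X$. In the proof of Theorem~\ref{hilbert} the constants depend only on $n$ and on the exponents. Elsewhere they may also depend on $\Omega$ and its cover. The exponent conjugate to $q$ is $q'$.

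\section{The operator $\h_\Omega$ acting on Lebesgue spaces}\label{sec2}

Let $\ell$ range over the affine functions which are positive on $\Omega$. For $x,y\in\Omega$ and $h\in\R^n$, set
$$F(x,y)=\sup_\ell\frac{\ell(x)}{\ell(y)}\ge1,\qquad \|h\|_y=\sup_\ell\frac{|\ell(y+h)-\ell(y)|}{\ell(y)}.$$
Then $\|\cdot\|_y$ is a norm, and its open unit ball is $M(y)-y$. The definitions give
\begin{gather}
F(x,y)\le F(x,z)F(z,y),\qquad \|x-y\|_y\le F(x,y)\le1+\|x-y\|_y,\label{F1}\\
\|h\|_y\le F(x,y)\|h\|_x,\qquad \omega(x)\le F(x,y)^n\omega(y).\label{F2}
\end{gather}
If $x\in M(y)$ then $F(x,y)\le2$, and if $F(x,y)<2$ then $x\in M(y)$. For $0<t<1$ the set $M^t(y)=\{z:\|z-y\|_y<t\}$ has measure $t^n\omega(y)$, and
\begin{equation}\label{F3}
F(z,y)\le1+t,\qquad F(y,z)\le(1-t)^{-1},\qquad z\in M^t(y).
\end{equation}

We shall work with the Hardy-type operator
$$Tf(y)=\frac1{\omega(y)}\int_{\{x:\,F(x,y)\le4\}}f(x)\,dx.$$
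It is bounded on $L^\infty(\Omega)$ by \eqref{F1}. If $m=\frac{x+y}2$ and $z\in M^{1/2}(m)$, then $F(x,z)\le4$, $F(y,z)\le4$ and $\omega(z)\asymp\omega(m)$. So the kernel of $T^*T$ at $(x,y)$ is $\gtrsim1/\omega(m)$, that is,
\begin{equation}\label{HTT}
\h_\Omega f\lesssim T^*Tf,\qquad f\ge0.
\end{equation}

A smooth version of this geometry comes from a theorem of Nesterov and Nemirovskii \cite[Theorem 2.5.1]{NN}.

\begin{other}[\cite{NN}]\label{C}
There are $\nu=\nu(n)$ and a convex function $\Psi\in C^3(\Omega)$, with positive definite Hessian, which tends to $+\infty$ at every point of $\partial\Omega$ and has the following property. Every function $g(t)=\Psi(y+th)$ satisfies $|g'''|\le2(g'')^{3/2}$ and $(g')^2\le\nu g''$.
\end{other}

Put
$$|h|_y=\big(h\cdot\nabla^2\Psi(y)h\big)^{1/2},\qquad D(x,y)=\nu+1-\nabla\Psi(y)\cdot(x-y).$$
Note that $|\nabla\Psi(y)\cdot h|\le\sqrt\nu\,|h|_y$. The next lemma is standard, and we include its short proof.

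\begin{lemma}\label{barrier}
For $x,y\in\Omega$ we have $D(x,y)\ge1$ and
$$|h|_y\asymp\|h\|_y,\qquad \det\nabla^2\Psi(y)\asymp\omega(y)^{-2},\qquad D(x,y)\asymp F(x,y).$$
\end{lemma}

\begin{proof}
Let $h\ne0$, $r=|h|_y$ and $g(t)=\Psi(y+th)$. The function $(g'')^{-1/2}$ is $1$-Lipschitz and equals $1/r$ at $0$. Hence $g$ cannot blow up for $|t|<1/r$, and so $\|h\|_y\le r$.

Suppose that $x=y+h\in\Omega$. Where $g'>0$ we have $(1/g')'\le-1/\nu$. Therefore $g'(t)\le\nu/(1-t)$ for $0\le t<1$, and $t=0$ gives $D(x,y)\ge1$. Also
$$r-2\le\int_0^{1/2}\frac{r^2\,dt}{(1+tr)^2}\le g'(1/2)-g'(0)\le2\nu-g'(0).$$
Since $|g'(0)|\le\sqrt\nu\,r$, it follows that $D(x,y)\asymp1+r$. If both $y\pm h$ lie in $\Omega$, we may choose the sign so that $g'(0)\ge0$, and then $r\le2\nu+2$. Thus $|h|_y\asymp\|h\|_y$. The rest follows by comparing the volumes of the unit balls and by \eqref{F1}.
\end{proof}

The key step is an $L^2$ estimate with a gain. We prove it by passing from the coordinates $x_k$ to the dual coordinates $\partial_k\Psi$ one at a time, in the spirit of Knothe's triangular maps.

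\begin{lemma}\label{L2}
If $0\le\sigma<\frac12$ and $f\ge0$, then
$$\int_\Omega\bigg(\frac1{\omega(y)}\int_{\{x:\,F(x,y)\le4\}}F(y,x)^\sigma f(x)\,dx\bigg)^2dy\lesssim\int_\Omega f^2 .$$
\end{lemma}

\begin{proof}
For $0\le k\le n$, let $V_k$ be the span of the first $k$ coordinate vectors, and set
$$\Theta_k(z)=(\partial_1\Psi(z),\dots,\partial_k\Psi(z),z_{k+1},\dots,z_n).$$
As $\nabla^2\Psi$ is positive definite, $\Theta_k$ is injective and has positive Jacobian. So it is a diffeomorphism of $\Omega$ onto an open set.

\smallskip
\emph{Step 1: a chain from $x$ to $y$.} Suppose that $F(x,y)\le4$, and let $\xi=\nabla\Psi(y)$. The strictly convex function $\Psi(z)-\xi\cdot z$ has its minimum at $y$, so its sublevel sets are compact in $\Omega$. Let $z^k$ be its minimum point on $\Omega\cap(x+V_k)$. Then $z^0=x$, $z^n=y$ and
\begin{equation}\label{chain}
\Theta_k(z^k)=(\xi_1,\dots,\xi_k,x_{k+1},\dots,x_n).
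\end{equation}
Since $\nabla\Psi(z^k)-\xi$ is orthogonal to $V_k$,
$$D(z,z^k)=\nu+1+D(z,y)-D(z^k,y),\qquad z\in\Omega\cap(x+V_k).$$
Recall that $D\ge1$. The choice $z=x$ gives $D(z^k,y)\le\nu+D(x,y)$ for all $k$. The choice $z=z^{k-1}$ then gives $D(z^{k-1},z^k)\le2\nu+D(x,y)$. Hence $F(z^{k-1},z^k)\le C_0$, where $C_0=C_0(n)$. Define $\kappa(a,b)=F(b,a)^\sigma$ if $F(a,b)\le C_0$, and $\kappa(a,b)=0$ otherwise. By \eqref{F1},
\begin{equation}\label{prod}
F(y,x)^\sigma\le\prod_{k=1}^n\kappa(z^{k-1},z^k).
\end{equation}

\emph{Step 2: factorization.} For $1\le k\le n$ we define an operator $K_k$ on functions on $\R^n$ which acts only in the $k$-th variable. Freeze the other variables, and call them $\xi_1,\dots,\xi_{k-1},x_{k+1},\dots,x_n$. They determine the curve, possibly empty,
$$\gamma=\{z\in\Omega:\ \partial_i\Psi(z)=\xi_i\ (i<k),\ \ z_i=x_i\ (i>k)\}.$$
Each of $t(z)=z_k$ and $\tau(z)=\partial_k\Psi(z)$ is an injective coordinate on $\gamma$. We let $K_k$ have the kernel $\kappa(a,b)$ at the input $t(a)$ and the output $\tau(b)$, for $a,b\in\gamma$, and the kernel $0$ elsewhere.

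Extend $f$ by zero. By \eqref{chain} and \eqref{prod}, the inner integral in the lemma is at most $(K_n\cdots K_1f)(\nabla\Psi(y))$. Under $\xi=\nabla\Psi(y)$ we have $d\xi\asymp\omega(y)^{-2}dy$. So it suffices to show that $\kappa$ defines a bounded operator from $L^2(\gamma,dt)$ to $L^2(\gamma,d\tau)$, uniformly in $\gamma$.

\smallskip
\emph{Step 3: the one-dimensional estimate.} Let
$$\lambda(z)=\max\{h_k:\ h\in V_k,\ |h|_z\le1\}.$$
If $A$ is the upper left $k\times k$ block of $\nabla^2\Psi(z)$, then $\lambda^2=(A^{-1})_{kk}$. The tangent vector $h=dz/dt$ to $\gamma$ lies in $V_k$, and satisfies $h_k=1$ and $Ah=(d\tau/dt)e_k$. Therefore
\begin{equation}\label{dt}
dt=\lambda^2\,d\tau\quad\text{on $\gamma$}.
\end{equation}
Let $a,b\in\gamma$ with $F(a,b)\le C_0$. Then $|h|_b\lesssim|h|_a$ for all $h$, and $|a-b|_b\lesssim1$. Moreover $a-b\in V_k$, and for $h\in V_k$,
$$\big|(\tau(a)-\tau(b))h_k\big|=\big|(\nabla\Psi(a)-\nabla\Psi(b))\cdot h\big|\lesssim|h|_a .$$
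It follows that
\begin{equation}\label{ab}
\lambda(a)\lesssim\lambda(b),\qquad|t(a)-t(b)|\lesssim\lambda(b),\qquad|\tau(a)-\tau(b)|\lesssim\frac1{\lambda(a)}.
\end{equation}
Consequently
\begin{align*}
F(b,a)&\lesssim D(a,b)+D(b,a)\\
&=2\nu+2+(\tau(a)-\tau(b))(t(a)-t(b))\lesssim\frac{\lambda(b)}{\lambda(a)}.
\end{align*}

Split $\gamma$ into the sets $\gamma_i=\{2^i\le\lambda<2^{i+1}\}$, $i\in\mathbb Z$, and use \eqref{dt} and \eqref{ab}. For fixed $b$, the points $a\in\gamma_i$ with $\kappa(a,b)\ne0$ have $d\tau$-measure $\lesssim2^{-i}$, hence $dt$-measure $\lesssim2^i$. For fixed $a$, the points $b\in\gamma_j$ with $\kappa(a,b)\ne0$ have $dt$-measure $\lesssim2^j$, hence $d\tau$-measure $\lesssim2^{-j}$. By Schur's test, the block of $\kappa$ from $\gamma_i$ to $\gamma_j$ has norm $\lesssim2^{-(j-i)(1/2-\sigma)}$. It vanishes unless $j-i\ge-C$. Young's inequality on $\ell^2(\mathbb Z)$ completes the proof.
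\end{proof}

We also need an $L^1$ estimate. The device of counting Macbeath regions by pairing a volume with a dual volume is familiar from polytope approximation; see \cite{AFM}.

\begin{lemma}\label{L1}
Let $x\in\Omega$, $R\ge1$ and $E=\{y\in\Omega:F(x,y)\le4,\ R\le F(y,x)<2R\}$. Then
$$\int_E\frac{dy}{\omega(y)}\lesssim R^{(n-2)/2}\log(2R).$$
\end{lemma}

\begin{proof}
By affine invariance we may assume that $x=0$ and that $|\cdot|_x$ is the Euclidean norm. Let $y\in E$. By \eqref{F1} and \eqref{F2} we have $|y|\lesssim R$ and $|y|_y\lesssim1$, and $M(y)$ contains a Euclidean ball centred at $y$ of radius $c=c(n)$. This settles the case of bounded $R$. For large $R$ we also have $|y|\gtrsim R$. So it suffices to treat the part $E'$ of $E$ on which a given coordinate, say $y_n$, satisfies $|y_n|\asymp R$.

Write $y=(y',t)$ and $\Psi_t=\Psi(\cdot,t)$. The number $\lambda=\max\{h_n:|h|_y\le1\}$ is at least $|y_n|/|y|_y\gtrsim R$. Hence, on $E'$,
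$$\omega(y)^{-2}\asymp\det\nabla^2\Psi(y)=\lambda^{-2}\det\nabla^2\Psi_t(y')\lesssim R^{-2}\det\nabla^2\Psi_t(y').$$
Since $|t|\lesssim R$, it is enough to prove the stated bound for the integral of $(\det\nabla^2\Psi_t)^{1/2}$ over each slice $E'_t\subset\R^{n-1}$.

Let $d(y')$ be the distance from $y'$ to the boundary of the slice $\Omega_t$. Then $d\ge c$ on $E'_t$, and $D\ge1$ gives $|\nabla\Psi_t|\le\nu/d$. As $\nabla\Psi_t$ is injective, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int_X(\det\nabla^2\Psi_t)^{1/2}\,dy'\le|X|^{1/2}\,|\nabla\Psi_t(X)|^{1/2},\qquad X\subset\Omega_t.
\end{equation}
For $X=E'_t\cap\{d\ge R\}$ the right side is $\lesssim1$.

Now let $X=E'_t\cap\{\delta\le d<2\delta\}$. If $y'\in X$, then by convexity one of the points $y'\pm2n\delta e_i$ is outside $\Omega_t$. For fixed $i$, the points of $\Omega_t$ with this property occupy length at most $4n\delta$ on each line parallel to $e_i$. Thus $|X|\lesssim\delta R^{n-2}$, while $|\nabla\Psi_t(X)|\lesssim\delta^{1-n}$. So \eqref{CS} is $\lesssim(R/\delta)^{(n-2)/2}$. It remains to sum over $\delta=2^lc\le R$, $l\ge0$.
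\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
Write $T=\sum_RT_R$, $R=1,2,4,\dots$, where $T_R$ is the part of $T$ on which $R\le F(y,x)<2R$. For every $0\le\sigma<\frac12$, the two lemmas give
$$\|T_R\|_{L^2\to L^2}\lesssim R^{-\sigma},\qquad\|T_R\|_{L^1\to L^1}\lesssim R^{(n-2)/2}\log(2R).$$
Let $\frac1r=\frac{1+\theta}2$ with $0\le\theta<1$. By the Riesz--Thorin theorem, the series converges in the operator norm of $L^r$ if $\theta(n-2)<1-\theta$, that is, if $r>\frac{2n-2}n$. Since $T$ is bounded on $L^\infty$, it is bounded on $L^r$ for all $r>\frac{2n-2}{n}$. Under \eqref{range} this applies to both $q$ and $q'$, and \eqref{HTT} gives the first assertion.

Now let $n\ge3$ and $\Omega=\Lambda_n$. For $x=(u,v,w)$ put $\Delta=uv-|w|^2$ and $\rho=\Delta/u$, and let $e=(1,1,0)$. The maps
$$x\mapsto(\alpha^2u,\beta^2v,\alpha\beta w),\qquad x\mapsto(u,\ v+2\zeta\cdot w+|\zeta|^2u,\ w+u\zeta),$$
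with $\alpha,\beta>0$ and $\zeta\in\R^{n-2}$, generate a linear group $\mathcal G$ which is transitive on $\Lambda_n$. Its elements multiply $u$ and $\rho$ by constants. Comparing determinants, we get $\omega=c\Delta^{n/2}$. Also
$$\Delta(x+e)=(1+u)(1+\rho)+|w|^2/u,\qquad dx=du\,d\rho\,dw .$$
Set $k=\frac{n-2}2$. For $N>k$, integration in $w$ gives
\begin{equation}\label{gamma}
\int_{\Lambda_n}\frac{u^{-a}\rho^{-b}}{\Delta(x+e)^N}\,dx
=C\int_0^\infty\frac{u^{k-a}\,du}{(1+u)^{N-k}}\int_0^\infty\frac{\rho^{-b}\,d\rho}{(1+\rho)^{N-k}} .
\end{equation}
If $y\in M(e)$, then $F(\frac{x+y}2,\frac{x+e}2)\le2$. Hence $\h_\Omega\one_{M(e)}(x)\gtrsim\Delta(x+e)^{-n/2}$. By \eqref{gamma} with $a=b=0$ and $N=qn/2$, this function is not in $L^q$ when $1<q\le\frac{2n-2}n$. The kernel of $\h_\Omega$ is symmetric, so the case $q\ge\frac{2n-2}{n-2}$ follows by duality.
\end{proof}

\begin{remark}
The result of \cite{GM} quoted in Section~\ref{intro} has the following analogue. Let $\mu$ be a positive measure on $\R^n$ such that $b(w)=\int e^{-w\cdot\xi}\,d\mu(\xi)$ is finite on $2\Omega$, and let $q$ satisfy \eqref{range}. Then the kernel $b(x+y)$ is bounded on $L^q(\Omega)$ if and only if $\sup_x\omega(x)b(2x)<\infty$. Sufficiency is Theorem~\ref{hilbert}. For necessity, note that $\iint_{M(x)\times M(x)}b(y+z)\,dy\,dz\ge\omega(x)^2b(2x)$ by Jensen's inequality.
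\end{remark}

\section{The operator $H_\varphi$ in the Schatten classes}\label{sec3}

Let $x_j$ be the centre of $A_j$, and put
$$G_j=\bigcup_{m\in A_j}M(m).$$
If $x,y\in\Omega$ and $x+y\in2A_j$, then $x,y\in G_j$. Since $A_j\subset M(x_j)$, we have $F(\cdot,x_j)\le2$ on $A_j$ and $F(\cdot,x_j)\le4$ on $G_j$. So $F(\frac{x+y}2,x_j)\le3$ for $x\in G_j$ and $y\in A_j$. Now \eqref{F1} and \eqref{F2} give
\begin{equation}\label{G}
|G_j|\lesssim|A_j|,\qquad\one_{G_j}\lesssim\h_\Omega\one_{A_j}.
\end{equation}

We first express the boundedness of $\h_\Omega$ as a Carleson-type condition.

\begin{lemma}\label{carleson}
Let $2\le q<\infty$, and let $(c_j)$ range over the finitely supported nonnegative sequences. The following are equivalent.
\begin{itemize}
\item[(i)] $\h_\Omega$ is bounded on $L^q(\Omega)$.
\item[(ii)] $\int\big(\sum c_j\one_{G_j}\big)^q\lesssim\sum c_j^q|A_j|$.
\item[(iii)] $\int\big(\sum c_j\one_{M(m_j)}\big)^q\lesssim\sum c_j^q|A_j|$, uniformly in the points $m_j\in A_j$.
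\end{itemize}
\end{lemma}

\begin{proof}
The implication (i)\,$\Rightarrow$\,(ii) follows from \eqref{G} and the bounded overlap of the $A_j$. The implication (ii)\,$\Rightarrow$\,(iii) is trivial.

(iii)\,$\Rightarrow$\,(i): Let $\mathcal Mf(y)$ be the mean of $f\ge0$ over $M(y)$. By duality, (iii) gives $\sum|A_j|\,\mathcal Mf(m_j)^{q'}\lesssim\int f^{q'}$. Taking the supremum over the $m_j$, we see that $\mathcal M$ is bounded on $L^{q'}$.

We claim that $Tf\lesssim\mathcal M^6f$. Suppose that $F(x,y)\le4$, and put $y^i=x+\frac i6(y-x)$. If $\ell(x)>\ell(y)$, then $\ell(y^{i-1})-\ell(y^i)\le\frac12\ell(y)\le\frac12\ell(y^i)$. Hence $F(y^{i-1},y^i)\le\frac32$. Take $z^0=x$, $z^6=y$ and any $z^i\in M^{1/10}(y^i)$ for $1\le i\le5$. By \eqref{F3},
$$F(z^{i-1},z^i)\le\tfrac{11}{10}\cdot\tfrac32\cdot\tfrac{10}9<2,$$
so $z^{i-1}\in M(z^i)$. The kernel of $\mathcal M^6$ at $(y,x)$ is therefore at least
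$$\frac1{\omega(y)}\prod_{i=1}^5\int_{M^{1/10}(y^i)}\frac{dz}{\omega(z)}\gtrsim\frac1{\omega(y)},$$
which proves the claim. Thus $T$ is bounded on $L^{q'}$ and on $L^\infty$, hence also on $L^q$. Now \eqref{HTT} gives (i).
\end{proof}

The next lemma is a Schur test for Schatten classes. Weighted interpolation between $S^2$ and the bounded operators is a standard tool in this subject; see \cite{Pe,BP1}. In \cite{BP1} the weights are powers of $\omega$, whereas we need to choose them freely.

\begin{lemma}\label{schur}
Let $2<p<\infty$ and $s=\frac p2-1$. Suppose that for every finite set $J$ of indices there are numbers $c_j>0$, $j\in J$, such that $U=\sum_{j\in J}c_j\one_{G_j}$ satisfies
\begin{equation}\label{test}
\int_{M(m)}U(x)^sU(2m-x)^s\,dx\le Cc_j^{p-2}|A_j|,\qquad j\in J,\quad m\in A_j,
\end{equation}
with $C$ independent of $J$. Then $\Omega$ has property $(P_p)$.
\end{lemma}

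\begin{proof}
Fix $J$. For a family $g=(g_j)_{j\in J}$ of simple integrable functions on $\R^n$, let $S(g)$ be the operator on $L^2(\Omega)$ with kernel $\sum_{j\in J}c_j(\chi_j\widehat{g_j})(x+y)$. It is supported on $G\times G$, where $G=\bigcup_{j\in J}G_j$. On $G$ the function $U$ is bounded above and below.

A Hankel operator with a bounded symbol has norm at most the supremum of the symbol. Hence
\begin{align*}
|\langle S(g)f_1,f_2\rangle|&\lesssim\sum_jc_j\|g_j\|_\infty\|f_1\|_{L^2(G_j)}\|f_2\|_{L^2(G_j)}\\
&\le\max_j\|g_j\|_\infty\,\|U^{1/2}f_1\|_2\,\|U^{1/2}f_2\|_2,
\end{align*}
that is,
$$\|U^{-1/2}S(g)U^{-1/2}\|\lesssim\max_j\|g_j\|_\infty .$$
Next we compute a Hilbert--Schmidt norm in the variables $x$ and $x+y$. Bounded overlap, Plancherel's theorem and \eqref{test} give
$$\|U^{s/2}S(g)U^{s/2}\|_{S^2}^2\lesssim\sum_jc_j^p|A_j|\,\|g_j\|_2^2.$$

Give $J\times\R^n$ the measure which equals $c_j^p|A_j|\,dt$ on $\{j\}\times\R^n$, and consider the analytic family
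$$g\mapsto U^{a(z)}S(g)U^{a(z)},\qquad a(z)=\tfrac12\big((1-z)s-z\big).$$
It maps $L^2$ into $S^2$ when $\operatorname{Re}z=0$, and $L^\infty$ into the bounded operators when $\operatorname{Re}z=1$, with uniform bounds. Since $a(1-\frac2p)=0$, Stein's interpolation theorem yields $\|S(g)\|_{S^p}^p\lesssim\sum c_j^p|A_j|\|g_j\|_p^p$.

Replace $g_j$ by $g_j/c_j$. We find that the operator with kernel $\sum_{j\in J}(\chi_j\widehat{g_j})(x+y)$ has $S^p$ norm at most
\begin{equation}\label{synth}
C\Big(\sum_{j\in J}|A_j|\,\|g_j\|_p^p\Big)^{1/p},
\end{equation}
with $C$ independent of $J$. By density this extends to all $g_j\in L^p$ and to infinite families.

Given $\varphi\in B^p$, let $g_j$ be the sum of the $\varphi_k$ with $A_k\cap A_j\ne\emptyset$. Then $\sum\chi_j\widehat{g_j}=\widehat\varphi$, and \eqref{synth} is $\lesssim\|\varphi\|_{B^p}$. The reverse inequality is Theorem~\ref{A}\,(i).
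\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}\,(i)]
By Theorem~\ref{A} we may assume that $p>2$. Put $r=p-1$, so that $1<r\le q$. The inequality in Lemma~\ref{carleson}\,(ii) holds with the exponent $q$, and by \eqref{G} also with the exponent $1$. By interpolation there is $K>0$ such that
$$\int\Big(\sum c_j\one_{G_j}\Big)^r\le K\sum c_j^r|A_j|.$$
We now use a form of the converse of Schur's test, an idea due to Gagliardo \cite{Ga}. For finite $J$, consider on $(0,\infty)^J$ the function
$$c\mapsto\int U^r-2K\sum_{j\in J}c_j^r|A_j|+\sum_{j\in J}\log c_j,\qquad U=\sum_{j\in J}c_j\one_{G_j}.$$
It is at most $\sum_{j\in J}(\log c_j-Kc_j^r|A_j|)$, so it attains a maximum. At that point
$$r\int_{G_j}U^{r-1}+\frac1{c_j}=2Kr\,c_j^{r-1}|A_j|,\qquad j\in J.$$
Since $r-1=p-2=2s$, the Cauchy--Schwarz inequality gives, for $m\in A_j$,
$$\int_{M(m)}U(x)^sU(2m-x)^s\,dx\le\int_{G_j}U^{r-1}\le2Kc_j^{p-2}|A_j|.$$
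So Lemma~\ref{schur} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}\,(ii)]
Let $p=2q$. We verify Lemma~\ref{carleson}\,(iii). Take finitely many $c_j\ge0$ and $m_j\in A_j$. Fix $\eta\in C_c^\infty(\R^n)$ with $\eta\ge0$ and $\eta=1$ on $[-1,1]^n$, and set
$$\widehat\varphi(w)=\sum_jc_j^{1/2}\,\varepsilon^{-n}\,\eta\Big(\frac{w-2m_j}\varepsilon\Big).$$
For small $\varepsilon$ the $j$-th term is supported in $2A_j$. Its inverse Fourier transform has $L^p$ norm $Cc_j^{1/2}\varepsilon^{-n/p}$. Therefore
\begin{equation}\label{up}
\varepsilon^n\|\varphi\|_{B^p}^p\lesssim\sum_jc_j^q|A_j|.
\end{equation}

Let $Q$ range over those cubes of a grid of side $\varepsilon$ which lie in $\Omega$. The functions $e_Q=\varepsilon^{-n/2}\one_Q$ are orthonormal. Every term of $\widehat\varphi$ contributes a nonnegative function to $H_\varphi e_Q$. If $Q\subset M(m_j)$, then $2m_j-Q\subset\Omega$, and on this cube the $j$-th contribution equals $c_j^{1/2}\varepsilon^{-n/2}$. Hence
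$$\|H_\varphi e_Q\|_2^2\ge\sum_{j:\,Q\subset M(m_j)}c_j .$$
As $p\ge2$, it follows that
$$\varepsilon^n\|H_\varphi\|_{S^p}^p\ge\varepsilon^n\sum_Q\|H_\varphi e_Q\|_2^p\ge\sum_Q|Q|\Big(\sum_{j:\,Q\subset M(m_j)}c_j\Big)^q .$$
The sets $M(m_j)$ are open. By Fatou's lemma, the lower limit of the right side as $\varepsilon\to0$ is at least $\int(\sum c_j\one_{M(m_j)})^q$. Now $(P_p)$ and \eqref{up} give Lemma~\ref{carleson}\,(iii).

The last assertion of the theorem follows from (i), (ii) and the symmetry of $\h_\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (i) and (ii) follow from Theorem~\ref{hilbert} and Theorem~\ref{reduction}\,(i). The necessity in (iii) follows from Theorem~\ref{hilbert} and Theorem~\ref{reduction}\,(ii).

It remains to treat $\Omega=\Lambda_n$ with $2<p<\frac{4n-4}{n-2}$. We keep the notation of \eqref{gamma}, so that $0<s=\frac p2-1<\frac{k+1}k$. As in \cite{BB}, we test with a generalized power $h=u^{-a}\rho^{-b}$. We can choose $a$ and $b$ with
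$$k<a<k+1,\qquad as<k+1,\qquad 0<b<1,\qquad bs<1 .$$
By \eqref{gamma} with $N=\frac n2=k+1$, the value $\h_\Omega h(e)$ is finite. Since $\h_\Omega$ commutes with $\mathcal G$, we get $\h_\Omega h=Ch$.

On $A_j$ we have $\Delta\asymp\Delta(x_j)$, because $\omega=c\Delta^{n/2}$. The functions $u$ and $\rho=v-|w|^2/u$ are positive and concave, so on $A_j\subset M(x_j)$ each is at most twice its value at $x_j$. Their product is $\Delta$, so each is comparable to that value. Thus $h\asymp c_j$ on $A_j$, where $c_j=h(x_j)$. By \eqref{G},
$$U=\sum_{j\in J}c_j\one_{G_j}\lesssim\h_\Omega h=Ch.$$

Invariance under $\mathcal G$ also gives
$$\int_{M(m)}h(x)^sh(2m-x)^s\,dx=C'h(m)^{2s}\omega(m),$$
where $C'\in(0,\infty]$ does not depend on $m$. To see that $C'$ is finite, take $m=e/2$. On $M(m)$ we have $0<u<1$ and
$$\rho(x)+\rho(e-x)=1-\frac{|w|^2}{u(1-u)}.$$
Integrating first in $v$ and then rescaling $w$, we find that the integral equals
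$$\int_0^1\big(t(1-t)\big)^{-bs}dt\int_0^1\big(u(1-u)\big)^{k-as}du\int_{|w|<1}(1-|w|^2)^{1-2bs}\,dw.$$
All three factors are finite. So \eqref{test} holds, and Lemma~\ref{schur} gives $(P_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bodies}]
(i) Let $\delta$ be the distance to $\partial\Omega$, which is a concave function. At each boundary point $\Omega$ has an inscribed and a circumscribed tangent ball, of fixed radii. These give
$$\omega\gtrsim\delta^{(n+1)/2},\qquad\delta\big(\tfrac{x+y}2\big)\gtrsim\delta(x)+\delta(y)+|x-y|^2.$$
The convex hypersurface $\{\delta=t\}$ has area $\lesssim r^{n-1}$ in every ball of radius $r$. For $0<\alpha<1$, the coarea formula therefore yields
$$\h_\Omega(\delta^{-\alpha})(x)\lesssim\int_0^\infty\frac{t^{-\alpha}\,dt}{\delta(x)+t}\lesssim\delta(x)^{-\alpha}.$$
Schur's test, with $\alpha=1/q$ and $\alpha=1/q'$, shows that $\h_\Omega$ is bounded on $L^q$ for all $1<q<\infty$. Now apply Theorem~\ref{reduction}.

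(ii) Let $q=\frac{2n-2}{n-2}$. We identify a convex body with its interior, and let $\mathcal K_N$ be the set of bodies for which $\h_\Omega$ has norm at most $N$ on $L^q$. If a body has property $(P_p)$ for some $p\ge2q$, then $\h_\Omega$ is bounded on $L^{p/2}$ and on $L^2$. So the body lies in $\mathcal K_N$ for some integer $N$.

If $\Omega_i\to\Omega$, then each compact subset of $\Omega$ is eventually contained in $\Omega_i$, and $\omega_{\Omega_i}\to\omega_\Omega$ pointwise. By Fatou's lemma, $\mathcal K_N$ is closed.

Every body can be approximated by bodies $\Omega'=\Omega\cap\Gamma$, where $\Gamma$ is a circular cone with vertex inside $\Omega$. To do so, take the vertex near a boundary point and $\Gamma$ close to a supporting half-space. The dilates of $\Omega'$ about the vertex increase to $\Gamma$, and on each dilate the Hilbert kernel dominates that of $\Gamma$. The norm of the Hilbert operator is affinely invariant, and $\Gamma$ is an affine image of $\Lambda_n$. By Theorem~\ref{hilbert}, $\h_{\Omega'}$ is unbounded on $L^q$. Thus each $\mathcal K_N$ is nowhere dense.

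The last assertion follows from Baire's theorem, since the strictly convex $C^1$ bodies form a residual set \cite{Kl}.
\end{proof}

\end{document}
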